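\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjP}{Conjecture P}
\newtheorem*{conjT}{Conjecture T}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic Maass forms and formal periods]{Harmonic Maass forms and formal periods of Heegner cycles}
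\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a harmonic Maass form of weight $\frac32-k$ attached to a newform $G$ of weight $2k\geq4$. Alfes-Neumann, Bruinier, and Schwagenscheidt asked whether the coefficient of $f$ of index $|\Delta|$ is algebraic exactly when $L'(G,\chi_\Delta,k)=0$. We lift these coefficients, and the heights of the twisted Heegner cycles, to formal periods. We show that a formal coefficient is constant if the motivic Abel--Jacobi class of its cycle vanishes, and that the formal coefficients and heights of all other cycles are algebraically independent. We deduce the proposed criterion from the period conjecture and the Tate conjecture for mixed motives, without any hypothesis on Chow groups or height pairings.
\end{abstract}

\maketitle

\section{Introduction}

Bruinier and Ono \cite{BO} discovered that harmonic Maass forms of weight $\frac12$ detect the vanishing of central derivatives. A coefficient of such a form is algebraic precisely when the derivative of the corresponding twisted $L$-function of weight $2$ is zero. Bruinier \cite{Br} expressed these coefficients through periods of differentials of the third kind. Alfes-Neumann, Bruinier, and Schwagenscheidt \cite{ABS} extended his formula to weight $\frac32-k$, and they suggested that the criterion of \cite{BO} should hold in this weight too.

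In weight $2$, both conditions are equivalent to the vanishing of a Heegner point. Besides the Gross--Zagier formula, this rests on transcendence theorems for commutative algebraic groups and on the non-degeneracy of the N\'eron--Tate height. For $k\geq2$ the Heegner points become Heegner cycles on a Kuga--Sato variety. Their heights were computed by Zhang \cite{Zh}, Qiu \cite{Qi}, and Du \cite{Du}. Following work of Zemel \cite{Ze} and of Du and Peng \cite{DP}, Du also proved that their generating series is modular in the Chow group. However, the intermediate Jacobian is not an abelian variety, and the height pairing is not known to be non-degenerate.

In this paper we prove substitutes for both missing ingredients at the level of formal periods. We fall short of an unconditional proof of the criterion, and we do not show that any particular coefficient is transcendental. Theorems~\ref{thm1} and~\ref{thm2} are unconditional, whereas their numerical consequence, Theorem~\ref{thm3}, depends on general conjectures about mixed motives.

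\subsection{Canonical meromorphic modular forms and CM cycles}

Let $k\geq2$ and $N\geq1$. We view $\Qb$ as a subfield of $\C$ and put $R:=\Qb\cap\R$. By a \emph{CM divisor} we mean a finite sum
\[
D=\sum_{[\varrho]\in\Gamma_0(N)\backslash\H}\frac{a_\varrho}{w_\varrho}[\varrho],\qquad a_\varrho\in R,\quad w_\varrho:=\tfrac12|\Gamma_0(N)_\varrho|,
\]
supported on CM points. By \cite[Proposition~1.1 and Section~3]{ABS} there is a unique meromorphic modular form $\eta_{k,D}$ of weight $2k$ for $\Gamma_0(N)$ which vanishes at the cusps, has the expansion
\begin{equation}\label{polar}
\eta_{k,D}(\tau)=a_\varrho\left(\frac{(\tau-\varrho)(\tau-\overline\varrho)}{\varrho-\overline\varrho}\right)^{-k}+O(1)
\end{equation}
at each $\varrho\in\H$, and satisfies
\begin{equation}\label{canonical}
\Re\left(i^{k-1}\int_{\tau_0}^{\gamma\tau_0}\eta_{k,D}(\tau)\big(c\tau^2+(d-a)\tau-b\big)^{k-1}d\tau\right)=0
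\end{equation}
for all hyperbolic $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$. This is the \emph{canonical meromorphic modular form} of $D$.

The divisor $D$ also defines a cycle $Z(D)$ of codimension $k$ on a Kuga--Sato variety. Its \emph{motivic Abel--Jacobi class} $a(D)$ is an extension class in Nori's category of mixed motives. The realizations of $a(D)$ are the usual complex and $\ell$-adic Abel--Jacobi images.

The comparison between de Rham and Betti cohomology is a complex point $\pp$ of a variety over $\Qb$, the period torsor. By a \emph{formal period} we mean a rational function over $\Qb$, regular at $\pp$, on the component of this torsor through $\pp$. Its \emph{value} is its value at $\pp$. In Section~\ref{sec3} we carry out the construction of $\eta_{k,D}$ at a variable point of the torsor. This gives formal periods whose values are the Fourier coefficients of $\pi^{-k}\eta_{k,D}$. We call them the \emph{formal Fourier coefficients}.

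\begin{theorem}\label{thm1}
For a CM divisor $D$ the following are equivalent.
\begin{enumerate}
\item We have $a(D)=0$.
\item All formal Fourier coefficients of $\pi^{-k}\eta_{k,D}$ are constant.
\end{enumerate}
\end{theorem}

\subsection{Harmonic Maass forms and central derivatives}

We use the setting of \cite[Section~5]{ABS}. Let $G\in S_{2k}(\Gamma_0(N))$ be a normalized newform with coefficient field $F_G$. Let $g$ be its vector-valued Shimura correspondent of weight $\frac12+k$, with coefficients in $F_G$. Let $f$ be a harmonic Maass form of weight $\frac32-k$ with principal part over $F_G$ and $\xi_{\frac32-k}f=\|g\|^{-2}g$.

We call a fundamental discriminant $\Delta$ \emph{admissible} if it is prime to $N$, is a square modulo $4N$, and $L(G,\chi_\Delta,s)$ has root number $-1$. All admissible discriminants have the same sign. For each of them we fix $\rho$ with $\rho^2\equiv\Delta\pmod{4N}$. We are interested in the numbers
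\[
c_\Delta:=c_f^+(|\Delta|,\rho),\qquad h_\Delta:=\frac{L'(G,\chi_\Delta,k)}{\pi^k\|g\|^2},
\]
where $c_f^+$ denotes the coefficients of the holomorphic part of $f$.

Let $D_\Delta:=Z_{k,\Delta,\rho}(f)$ be the twisted Heegner divisor of $f$ from \cite{ABS}, and put $a_\Delta:=a(D_\Delta)$. The first formal Fourier coefficient attached to $D_\Delta$ gives a formal period $\cc_\Delta$ with value $c_\Delta$. The height of $Z(D_\Delta)$ gives a formal period $\hh_\Delta$ with value $h_\Delta$. Our main result is the following.

\begin{theorem}\label{thm2}
Let $\Delta$ run through the admissible discriminants.
\begin{enumerate}
\item If $a_\Delta=0$, then $\cc_\Delta$ is constant and $c_\Delta\in F_G$.
\item The formal periods $\cc_\Delta$ and $\hh_\Delta$, taken over all $\Delta$ with $a_\Delta\neq0$, are algebraically independent over $\Qb$.
\end{enumerate}
\end{theorem}

To pass to numbers we use Grothendieck's period conjecture and the Tate conjecture, both for Nori motives (see \cite{An} and \cite[Chapter~13]{HM} for background).

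\begin{conjP}
A non-zero formal period has a non-zero value.
\end{conjP}

\begin{conjT}
For every motive $M$ over a number field $K$ and every prime $\ell$, the Galois invariants in the $\ell$-adic realization of $M$ are spanned by $\Hom(\Q,M)$.
\end{conjT}

\begin{theorem}\label{thm3}
Assume Conjecture~P, and let $\Delta$ be admissible.
\begin{enumerate}
\item For a CM divisor $D$, the form $\pi^{-k}\eta_{k,D}$ has algebraic Fourier coefficients if and only if $a(D)=0$.
\item The coefficient $c_\Delta$ is either transcendental or in $F_G$. If $L'(G,\chi_\Delta,k)=0$, then it is in $F_G$.
\item If Conjecture~T holds as well, then
\[
L'(G,\chi_\Delta,k)=0\quad\Longleftrightarrow\quad c_\Delta\in F_G.
\]
Moreover, the numbers $c_\Delta$ and $h_\Delta$, taken over all admissible $\Delta$ with $h_\Delta\neq0$, are then algebraically independent.
\end{enumerate}
\end{theorem}

The proofs differentiate formal periods along the unipotent radical of the motivic Galois group. A suitable vector in its Lie algebra moves the canonical form of $D_\Delta$ by a multiple of $G$, and therefore moves $\cc_\Delta$. A suitable commutator fixes all canonical forms, but moves $\hh_\Delta$ by a non-zero multiple of the Petersson norm of $G$.

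\begin{remark}
Several of the ingredients are known. Mellit \cite{Me} related canonical meromorphic modular forms to algebraic cycles, and he constructed algebraic forms from rational equivalences. The implication (1)$\Rightarrow$(2) of Theorem~\ref{thm1} is in this spirit. Brown and Fonseca \cite{BF} interpreted higher Green functions as single-valued periods of meromorphic modular forms. The description of heights by biextensions is due to Beilinson \cite{Be}, Hain \cite{Ha}, and Scholl \cite{Sc2}. Unipotent radicals of self-dual biextensions were studied by Bertrand \cite{Ber}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec2} collects what we need about motives, formal periods, and Heegner cycles. In Section~\ref{sec3} we construct the formal Fourier coefficients and prove Theorem~\ref{thm1}. Section~\ref{sec4} deals with heights. Theorems~\ref{thm2} and~\ref{thm3} are proved in Section~\ref{sec5}, and Section~\ref{sec6} lists what remains open.

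\section{Preliminaries}\label{sec2}

\subsection{Mixed motives}

A motive over a field $K\subseteq\Qb$ will always be a mixed motive in the sense of Nori. We use the following facts, see \cite[Chapters~9, 10, and~13]{HM} and \cite{Ar}.

\begin{enumerate}
\item[(M1)] The motives over $K$ form a neutral Tannakian category which contains the relative cohomology of pairs of varieties over $K$. The Betti, Hodge, filtered de Rham, and $\ell$-adic realizations are exact tensor functors.
\item[(M2)] Every motive has a weight filtration, compatible with its Hodge realization. Pure motives are semisimple.
\item[(M3)] There is a tensor functor from Voevodsky's geometric motives to the derived category of motives, compatible with the realizations. In particular, localization sequences, cycle classes, correspondences, and Poincar\'e duality give morphisms of motives.
\item[(M4)] Let $\mathcal G_K$ be the Tannakian group of the Betti realization. Then $\mathcal G_{\Qb}$ is a normal subgroup of $\mathcal G_K$ with quotient $\Gal(\Qb/K)$.
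\end{enumerate}

We identify a motive with its Betti realization. We also allow motives with coefficients in $R$, that is, representations of $\mathcal G_K$ on $R$-vector spaces. Each argument below involves only finitely many motives, so we replace $\mathcal G_K$ by the algebraic group through which it acts on them.

Let $\mathcal U\subseteq\mathcal G_K$ be the subgroup acting trivially on the graded pieces of the weight filtration. It is unipotent, and $\mathcal G_K/\mathcal U$ is reductive by (M2). Since $\mathcal U$ is connected, (M4) shows that it does not change when $K$ is enlarged. We let $\uu$ be its Lie algebra over $R$. The adjoint action makes $\uu$ a motive, and for every motive $M$ the action $\uu\otimes M\to M$ is a morphism. In particular, the elements of $F^0\uu_\C$ preserve the Hodge filtration of $M$.

\begin{lemma}\label{unip}
Let $H$ be a pure motive of weight $-1$ over $K$, and let $\chi$ be a character of $\Gal(\Qb/K)$ with values $\pm1$. Let
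\[
0\to H\to E\to R(\chi)\to0
\]
be an extension, and let $e\in E$ lift $1$. Then
\[
u:\uu\to H\otimes\chi,\qquad X\mapsto Xe,
\]
is a morphism of motives over $K$ which does not depend on $e$. It vanishes if and only if $E$ splits.
\end{lemma}

\begin{proof}
The Lie algebra $\uu$ kills $H$, so the choice of $e$ is irrelevant. For $\gamma\in\mathcal G_K$ we have $\gamma^{-1}e\in\chi(\gamma)e+H$, and hence $u(\gamma X\gamma^{-1})=\chi(\gamma)\gamma u(X)$. If $E$ splits, then $u=0$. If $u=0$, then $E$ is a representation of the reductive group $\mathcal G_K/\mathcal U$, so it splits.
\end{proof}

\subsection{Formal periods}\label{formal}

The \emph{period torsor} $\mathcal P$ is the variety over $\Qb$ of tensor isomorphisms from the de Rham to the Betti realization of our motives over $\Qb$. It is a torsor under $\mathcal G_{\Qb}$, and therefore smooth. Thus the comparison isomorphism $\pp\in\mathcal P(\C)$ lies on a unique irreducible component.

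Using the inclusion $R\subset\Qb$, a motive $M$ with coefficients in $R$ has a de Rham realization $M_{\mathrm{dR}}$, which is a filtered vector space over $\Qb$. Every $p\in\mathcal P(\C)$ gives an isomorphism $p:M_{\mathrm{dR}}\otimes\C\to M_\C$. For a formal period $\varphi$ and $X\in\uu_\C$ we put
\[
\partial_X\varphi:=\frac{d}{dt}\Big|_{t=0}\varphi\big(\exp(tX)\pp\big).
\]

\begin{lemma}\label{jacobi}
Let $\varphi_1,\dots,\varphi_n$ be formal periods and $X_1,\dots,X_n\in\uu_\C$. If the matrix $(\partial_{X_i}\varphi_j)$ is invertible, then the $\varphi_j$ are algebraically independent.
\end{lemma}

\begin{proof}
The map $(\varphi_1,\dots,\varphi_n)$ is a submersion at $\pp$, so its image contains an open subset of $\C^n$.
\end{proof}

We will need complex conjugation in an algebraic form. Base change by complex conjugation on $\Qb$ sends a motive $M$ to a motive $M^c$, and a de Rham class $\alpha$ to a class $\alpha^c$. Conjugation of complex points gives an isomorphism of Betti realizations $\iota:M^c\to M$, which we extend $\C$-linearly. It satisfies $\iota\pp(\alpha^c)=\overline{\pp(\alpha)}$. We have $R(n)^c=R(n)$, and $\iota$ acts there by $(-1)^n$. For $p\in\mathcal P(\C)$ we define two subspaces of $M_\C$ by
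\[
F_pM:=p\big(F^0M_{\mathrm{dR}}\otimes\C\big),\qquad F'_pM:=\iota p\big(F^0M^c_{\mathrm{dR}}\otimes\C\big).
\]
Both depend algebraically on $p$, over $\Qb$. At $p=\pp$ they are $F^0M_\C$ and its complex conjugate.

Now let $E$ be an extension of $R$ by a pure motive $H$ of weight $-1$. Then $H_\C=F_pH\oplus F'_pH$ for $p=\pp$, and hence for $p$ in a Zariski neighbourhood of $\pp$. For these $p$ there is a unique vector
\begin{equation}\label{ep}
e_p\in F_pE\cap F'_pE
\end{equation}
lifting $1$. It solves a linear system with coefficients in the coordinate ring of $\mathcal P$, so its coordinates are formal periods. Its value $e_\pp$ is the unique real lift of $1$ in $F^0E_\C$.

\subsection{CM cycles}

Let $m$ be a multiple of $N$ which is a product of two coprime integers $\geq3$. Let $Y$ be the modular curve over $\Q$ classifying elliptic curves $A$ with a symplectic isomorphism $\mu_m\times\Z/m\Z\cong A[m]$. Then $Y(\C)=\Gamma(m)\backslash\H$. Let $W$ be the Kuga--Sato variety over $\Q$ which compactifies the $(2k-2)$-fold fibre power of the universal elliptic curve. It is smooth and projective of dimension $2k-1$.

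Let $\eps$ be Scholl's projector \cite[Section~1]{Sc1}. On the fibre $A_x^{2k-2}$ over $x\in Y$ it cuts out $\Sym^{2k-2}H^1(A_x)$. On $W$ it kills all cohomology outside degree $2k-1$, and
\[
H:=\eps H^{2k-1}(W)(k)
\]
is pure of weight $-1$. The space $F^0H_\C$ consists of the holomorphic forms of top degree attached to $S_{2k}(\Gamma(m))$. For a finite Galois stable set $S\subset Y(\Qb)$ let $W_S$ be the union of the fibres over $S$, and put $V:=\eps H^{2k-1}(W\setminus W_S)(k)$. The residue map gives an exact sequence
\begin{equation}\label{gysin}
0\to H\to V\to\bigoplus_{x\in S}\Sym^{2k-2}H^1(A_x)(k-1)\to0.
\end{equation}

Let $x\in Y$ be the image of a CM point $\varrho\in\H$, and choose $d<0$ such that $\sqrt d$ is an endomorphism of $A_x=\C/(\Z+\Z\varrho)$. Writing $\Gamma_\alpha\subset A_x^2$ for the graph of $\alpha$, we set
\[
Z_x:=|d|^{\frac{1-k}2}\,\eps\Big(\big(\Gamma_{\sqrt d}-\Gamma_{-\sqrt d}\big)^{\times(k-1)}\Big).
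\]
The class of $\Gamma_{\sqrt d}-\Gamma_{-\sqrt d}$ in $H^2(A_x^2,\Q)$ is $\sqrt{|d|}\,\Im(\varrho)^{-1}(dz_1d\overline z_2+d\overline z_1dz_2)$. Hence, with $\omega:=[dz]$, the class of $Z_x$ in the last term of \eqref{gysin} equals
\begin{equation}\label{class}
(2\pi i)^{k-1}\left(\frac{\omega\overline\omega}{\Im(\varrho)}\right)^{k-1}
\end{equation}
up to a non-zero rational factor depending only on $k$.

For a CM divisor $D$ we let $Z(D):=\sum_xa_\varrho Z_x$, where $x$ runs through the points of $Y$ above the support of $D$. We choose $S$ containing these points. Pulling back \eqref{gysin} along the class of $Z(D)$ gives an extension
\[
0\to H\otimes R\to E_D\to R\to0
\]
over $\Qb$. Its class is $a(D)$, and by (M3) it only depends on the rational equivalence class of $Z(D)$. We write $u_D$ for the map attached to $E_D$ by Lemma~\ref{unip}. The zero divisor has $\eta_{k,D}=0$ and $a(D)=0$, and we give it zero formal coefficients. For all other divisors we view $E_D$ as a submotive of $V\otimes R$.

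\subsection{Twisted Heegner cycles}

Put $Z_\Delta:=Z(D_\Delta)$. Let $H_G\subset H\otimes R$ be the $G$-eigenspace of the Hecke operators in the $\Gamma_0(N)$-invariants. It is a motive of rank $2$ over $\Q$, of Hodge types $(k-1,-k)$ and $(-k,k-1)$. We quote the following results.

\begin{enumerate}
\item[(H1)] We have $\pi^{-k}\eta_{k,D_\Delta}=\kappa_\Delta(\zeta_\Delta+c_\Delta G)$, where $\kappa_\Delta\in\Qb^\times$ and $\zeta_\Delta$ has Fourier coefficients in $F_G$, the first of which is zero \cite[Theorem~5.2 and its proof]{ABS}.
\item[(H2)] The group $\Gal(\Qb/\Q)$ acts on $Z_\Delta$ through $\chi_\Delta$. This is the reciprocity law for the genus character, see \cite[Section~5]{BO} and \cite{Du}.
\item[(H3)] The class of $Z_\Delta$ in the Chow group is $G$-isotypic \cite[Section~1]{Du}. In particular, $u_{D_\Delta}$ takes values in $H_G$.
\item[(H4)] The height $\langle Z_\Delta,Z_\Delta\rangle$ is a non-zero algebraic multiple of $h_\Delta$ \cite[Theorem~1.7]{Du}.
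\end{enumerate}

Here the height is the arithmetic intersection number of admissible extensions to a regular model, divided by the degree of the ground field, as in \cite{Zh,Qi,Du}.

\section{Canonical meromorphic modular forms and formal periods}\label{sec3}

In this section we prove Theorem~\ref{thm1}. Let $\mathcal A$ be the space of meromorphic modular forms of weight $2k$ for $\Gamma(m)$ which vanish at the cusps, are holomorphic outside $S$, and have poles of order at most $k$ on $S$. For $\phi\in\mathcal A$ we put
\[
\Omega_\phi:=(2\pi i)^{2k-1}\phi(\tau)\,d\tau\,dz_1\cdots dz_{2k-2}.
\]
This form is fixed by $\eps$. It is regular on $W\setminus W_S$, since near the cusps $\phi$ behaves like a cusp form. By the $q$-expansion principle, $\mathcal A$ has a basis with rational Fourier coefficients, and the map $\phi\mapsto[\Omega_\phi]\in V_{\mathrm{dR}}\otimes\C$ is defined over $\Q$ with respect to such a basis.

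\begin{lemma}\label{residue}
The map $\phi\mapsto[\Omega_\phi]$ is injective and takes values in $F^0V_\C$. There is $r_k\in\Q^\times$ such that, for
\[
\eta_D^*:=\frac{r_k}{i\pi^k}\,\eta_{k,D},
\]
the class $[\Omega_{\eta_D^*}]$ lies in $F^0E_{D,\C}$ and lifts $1$.
\end{lemma}

\begin{proof}
A form of top degree $2k-1$ with a pole of order at most $k$ along a smooth divisor has its class in $F^k$, by the comparison of the pole order and Hodge filtrations \cite[Proposition~3.1.11]{De}. After the Tate twist this is $F^0$.

We compute the residue at the image of $\varrho\in\H$. Put $w:=\frac{\tau-\varrho}{\tau-\overline\varrho}$ and write $\phi=(\tau-\overline\varrho)^{-2k}\sum_nb_nw^n$. Parallel transport to the fibre at $\varrho$ identifies the class of $dz$ on the fibre at $\tau$ with
\[
\frac{\tau-\overline\varrho}{\varrho-\overline\varrho}\,(\omega-w\overline\omega).
\]
Since $dw=(\varrho-\overline\varrho)(\tau-\overline\varrho)^{-2}d\tau$, we obtain
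\[
\phi(\tau)[dz]^{2k-2}d\tau=(\varrho-\overline\varrho)^{1-2k}(\omega-w\overline\omega)^{2k-2}\sum_nb_nw^n\,dw.
\]
Up to a sign depending only on $k$, the residue of $\Omega_\phi$ is therefore
\begin{equation}\label{res}
\left(\frac{2\pi i}{\varrho-\overline\varrho}\right)^{2k-1}\sum_{j=0}^{k-1}(-1)^j\binom{2k-2}{j}b_{-j-1}\,\omega^{2k-2-j}\overline\omega^j.
\end{equation}
If $[\Omega_\phi]=0$, then \eqref{res} shows that $\phi$ has no poles. So $\phi$ is a cusp form with trivial class in $H$, and $\phi=0$.

For $\phi=\eta_{k,D}$, the expansion \eqref{polar} says that $b_{-k}=a_\varrho(\varrho-\overline\varrho)^k$ and that all other $b_n$ with $n<0$ vanish. Then \eqref{res} is $i\pi^ka_\varrho$ times \eqref{class}, up to a non-zero rational factor depending only on $k$. This gives the last assertion.
\end{proof}

It follows that $F^0E_{D,\C}$ is the image of $\C\eta_D^*+S_{2k}(\Gamma(m))$. Since $\phi\mapsto[\Omega_\phi]$ is injective and defined over $\Q$, the classes in $F^0E_{D,\mathrm{dR}}$ come from forms with algebraic Fourier coefficients.

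Let $e_p\in E_{D,\C}$ be the vector \eqref{ep}. We define $\phi_{D,p}\in\mathcal A$ by
\[
[\Omega_{\phi_{D,p}}]=p^{-1}(e_p).
\]
By the preceding paragraph, the Fourier coefficients of $\phi_{D,p}$ are formal periods.

\begin{lemma}\label{value}
We have $\phi_{D,\pp}=\eta_D^*$.
\end{lemma}

\begin{proof}
Write $\phi_{D,\pp}=r_k\eta/(i\pi^k)$. By Lemma~\ref{residue}, $\eta$ differs from $\eta_{k,D}$ by a cusp form for $\Gamma(m)$. The group $\Gamma_0(N)$ acts on the real mixed Hodge structure $E_D$, trivially on its quotient of weight $0$. It fixes $e_\pp$ by uniqueness, so $\eta$ is modular for $\Gamma_0(N)$.

As $e_\pp$ is real, the periods of $\Omega_{\phi_{D,\pp}}$ lie in $(2\pi i)^k\R$. A hyperbolic $\gamma\in\Gamma(m)$, together with the invariant polynomial $Q^{k-1}$, where $Q=c\tau^2+(d-a)\tau-b$, defines a rational homology class. Its period is
\[
(2\pi i)^{2k-1}\frac{r_k}{i\pi^k}\int_{\tau_0}^{\gamma\tau_0}\eta\,Q^{k-1}d\tau.
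\]
Hence $\eta$ satisfies \eqref{canonical} for $\gamma\in\Gamma(m)$. Passing to powers, it does so for all hyperbolic $\gamma\in\Gamma_0(N)$. The uniqueness of the canonical form gives $\eta=\eta_{k,D}$.
\end{proof}

We can now define the \emph{formal Fourier coefficients} of $\pi^{-k}\eta_{k,D}$ as the Fourier coefficients of $ir_k^{-1}\phi_{D,p}$. In the next lemma we identify $F^0H_\C$ with $S_{2k}(\Gamma(m))$.

\begin{lemma}\label{derivative}
For $X\in F^0\uu_\C$ we have $\partial_X\phi_{D,p}=-u_D(X)$. For $X\in[\uu_\C,\uu_\C]$ we have $\partial_X\phi_{D,p}=0$.
\end{lemma}

\begin{proof}
Let $p=\exp(tX)\pp$. If $X\in F^0\uu_\C$, then $\exp(tX)$ preserves the Hodge filtrations of $E_D$ and of $E_D^c$. So the subspaces $F_pE_D$ and $F'_pE_D$ do not depend on $t$, and $e_p=e_\pp$. Therefore
\[
p^{-1}(e_p)=\pp^{-1}\big(\exp(-tX)e_\pp\big)=\pp^{-1}\big(e_\pp-t\,u_D(X)\big),
\]
which proves the first formula. The elements of $\uu$ lower weights, so commutators act trivially on every motive with at most two weights. This applies to $E_D$ and $E_D^c$ and proves the second formula.
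\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that $a(D)=0$, and let $s:R\to E_D$ be a splitting. Let $e\in E_D$ and $e_{\mathrm{dR}}\in F^0E_{D,\mathrm{dR}}$ be the images of $1$ under $s$. Every $p$ commutes with morphisms of motives, so $p(e_{\mathrm{dR}})=e$, and thus $e\in F_pE_D$. The same argument for $s^c$ gives $e\in F'_pE_D$. Hence $e_p=e$, and
\begin{equation}\label{split}
[\Omega_{\phi_{D,p}}]=e_{\mathrm{dR}}
\end{equation}
does not depend on $p$.

Suppose that $a(D)\neq0$. By Lemma~\ref{unip}, the image of $u_D$ is a non-zero real Hodge structure of weight $-1$, so its $F^0$ is non-zero. Morphisms of mixed Hodge structures are strict for the Hodge filtration. Hence there is $X\in F^0\uu_\C$ with $u_D(X)\neq0$. By Lemma~\ref{derivative}, $\phi_{D,p}$ is not constant.
\end{proof}

\section{Heights and formal periods}\label{sec4}

Throughout this section, $D$ is a CM divisor such that $\Gal(\Qb/\Q)$ acts on $Z:=Z(D)$ through a character $\chi$ with values $\pm1$.

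\subsection{The formal height}

By the moving lemma there is a cycle $Z'$ which is rationally equivalent to $Z$ and whose support is disjoint from that of $Z$. Averaging against $\chi$, we may assume that the Galois group acts on $Z'$ through $\chi$ as well.

Put $\widetilde H:=H^{2k-1}(W)(k)\otimes R$, and let $\psi:\widetilde H\times\widetilde H\to R(1)$ be the cup product. It is alternating. The \emph{biextension} $B$ of the pair $(Z,Z')$ is a subquotient of $H^{2k-1}(W\setminus|Z|,|Z'|)(k)\otimes R$ with graded pieces $R$, $\widetilde H$, and $R(1)$, see \cite[Section~3]{Ha} and \cite[Section~7]{Sc2}. It is a motive by (M1) and (M3). The quotient $E:=B/R(1)$ is the Abel--Jacobi extension of $Z$. The part of $B$ of negative weight is, up to sign, dual to the Abel--Jacobi extension of $Z'$. Both extensions have class $a(D)$. So if $e\in B$ lifts $1$, then $X\in\uu$ acts by
\begin{equation}\label{action}
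Xe\equiv u_D(X)\pmod{R(1)},\qquad Xv=\pm\psi\big(u_D(X),v\big)
\end{equation}
for all $v$ of negative weight, with a fixed sign.

For $p$ near $\pp$, let $e_p\in E_\C$ be the vector \eqref{ep}. Since $F^0R(1)_\C=0$, it has unique lifts $b_p\in F_pB$ and $b'_p\in F'_pB$. Let $\mathbf 1$ be the Betti generator of $\Z(1)$, and define the formal period $\lambda$ by
\[
b_p-b'_p=\lambda(p)\,\mathbf 1.
\]

By Hain's theorem \cite[Section~3]{Ha}, the archimedean local height of $(Z,Z')$ is a non-zero rational multiple of $2\pi i\,\lambda(\pp)$. A Galois conjugation multiplies $Z$ and $Z'$ by the same sign, so all archimedean places contribute equally. The finite places contribute intersection numbers in $R$ times logarithms of primes. Thus
\begin{equation}\label{height}
\langle Z,Z\rangle=r\cdot2\pi i\,\lambda(\pp)+\sum_qr_q\log q,
\end{equation}
with $r\in\Q^\times$, and with $r_q\in R$ for finitely many primes $q$.

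The numbers $2\pi i$ and $\log q$ are entries of the period matrix of the Kummer motive $H^1(\mathbb G_m,\{1,q\})$. We replace them in \eqref{height} by the corresponding matrix entries of $p$, and we replace $\lambda(\pp)$ by $\lambda(p)$. The result is a formal period $\hh(D)$ with value $\langle Z,Z\rangle$. Everything below holds for any choice of $Z'$.

\begin{lemma}\label{commutator}
There is a constant $C\neq0$ such that for all $X,X'\in\uu_\C$ we have
\[
\partial_{[X,X']}\hh(D)\cdot\mathbf 1=C\,\psi\big(u_D(X),u_D(X')\big).
\]
\end{lemma}

\begin{proof}
Put $T:=[X,X']$. It acts trivially on $E$, on the part of $B$ of negative weight, and on Kummer motives, since each of these has at most two weights. By \eqref{action} and the fact that $\psi$ is alternating,
\[
Te=\pm\big(\psi(u_D(X),u_D(X'))-\psi(u_D(X'),u_D(X))\big)=\pm2\psi\big(u_D(X),u_D(X')\big)=:\beta\,\mathbf 1.
\]
The motive $B^c$ is the biextension of $(Z,Z')$ or of $(-Z,-Z')$. In either case $T$ acts on it with the same number $\beta$.

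For $p=\exp(tT)\pp$ we therefore have $e_p=e_\pp$ and
\[
b_p=b_\pp+t\beta\,\mathbf 1,\qquad b'_p=b'_\pp+t\beta\,\iota(\mathbf 1)=b'_\pp-t\beta\,\mathbf 1.
\]
So $\partial_T\lambda=2\beta$. The formal lifts of $2\pi i$ and $\log q$ do not depend on $t$, and hence $\partial_T\hh(D)=4\pi i\,r\beta$.
\end{proof}

\subsection{Vanishing of the height}

The following proposition is the only place where Conjecture~T is used.

\begin{proposition}\label{tate}
Assume Conjecture~T. If $a(D)=0$, then $\langle Z,Z\rangle=0$.
\end{proposition}

\begin{proof}
Replacing $m$ by a multiple pulls back $a(D)$ and multiplies the height by a positive number. So we may assume that the conductor of $\chi$ divides $m$. Then $Z$ is defined over $K:=\Q(\mu_m)$.

We first show that every extension of $\Q$ by $\Q(1)$ over $K$ is the Kummer motive of an element of $K^\times\otimes\Q$. Given such an extension, fix $\ell$ and a finite set $\Sigma$ of places, containing those above $\ell$, outside which its $\ell$-adic realization is unramified. Let $\Lambda\subset\Ext^1_K(\Q,\Q(1))$ be spanned by this extension and by $\mathcal O_{K,\Sigma}^\times\otimes\Q$. The tautological extension $M$ of $\Lambda$ by $\Q(1)$ has $\Hom(\Q,M)=0$. By Conjecture~T its $\ell$-adic realization has no invariants, so the connecting map
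\[
\Lambda\otimes\Q_\ell\to H^1(\mathcal O_{K,\Sigma},\Q_\ell(1))=\mathcal O_{K,\Sigma}^\times\otimes\Q_\ell
\]
is injective. Comparing dimensions gives $\Lambda=\mathcal O_{K,\Sigma}^\times\otimes\Q$.

Next write $Z=\sum_i\mu_iZ_i$, where the $\mu_i\in R$ are linearly independent over $\Q$ and the $Z_i$ have rational coefficients. Each $Z_i$ is defined over $K$, fixed by $\eps$, and supported on CM fibres. Its Abel--Jacobi class vanishes over $\Qb$, and hence over $K$ by Lemma~\ref{unip}. It suffices to show that $\langle Z_i,Z_j\rangle=0$. Move $Z_j$ over $K$ to a cycle $Z'_j$ disjoint from $Z_i$. The splitting for $Z_i$ gives a submotive of the biextension of $(Z_i,Z'_j)$ with graded pieces $\Q$ and $\Q(1)$. By the first step it is the Kummer motive of some $\alpha\in K^\times\otimes\Q$.

We now use the description of local heights by the biextension, see \cite[Section~2]{Be} and \cite[Sections~3 and~7]{Sc2}. It shows that the local height of $(Z_i,Z'_j)$ at a place $v$ is $\log|\alpha|_v$, up to a normalizing factor independent of $v$. For finite $v$ this requires that $Z_i$ extend to a cycle on a regular model over $\mathcal O_v$ whose $\ell$-adic class is zero, for some $\ell$ prime to $v$. Granting this, the product formula gives $\langle Z_i,Z_j\rangle=0$.

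To check the requirement we use the regular model of $W$ over $\mathcal O_K$ from \cite[Section~2]{Zh}, and we take the closure of $Z_i$. CM points have integral $j$-invariant, so this closure avoids the cuspidal fibres. Let $Y_v$ be the special fibre of the open modular curve, and let $\mathcal S$ be the $(2k-2)$-th symmetric power of the first $\ell$-adic cohomology of the universal elliptic curve. By proper base change and invariance under $\eps$, the class of the closure comes from $H^2_c(Y_v,\mathcal S(k))$.

This group vanishes. Indeed, $H^1_c(\overline Y_v,\mathcal S(k))$ has weights at most $-1$, so it has no Frobenius coinvariants. Moreover, $j$ is non-constant on each component of $\overline Y_v$, so the geometric monodromy there is open in $\mathrm{SL}_2(\Z_\ell)$, and $H^2_c(\overline Y_v,\mathcal S(k))=0$. The Hochschild--Serre sequence finishes the proof.
\end{proof}

\section{Formal periods corresponding to Heegner divisors}\label{sec5}

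Let $\Delta$ be admissible. We let $\cc_\Delta$ be the formal coefficient of $e^{2\pi i\tau}$ in $\pi^{-k}\eta_{k,D_\Delta}$, divided by $\kappa_\Delta$. Its value is $c_\Delta$ by (H1). By (H2), Section~\ref{sec4} applies to $D_\Delta$. We let $\hh_\Delta$ be $\hh(D_\Delta)$ divided by the algebraic factor in (H4), so that its value is $h_\Delta$. We abbreviate $u_\Delta:=u_{D_\Delta}$.

\begin{lemma}\label{surjective}
Let $\Delta_1,\dots,\Delta_n$ be distinct admissible discriminants with $a_{\Delta_i}\neq0$. Then
\[
(u_{\Delta_1},\dots,u_{\Delta_n}):\uu\to H_G^{\,n}
\]
is surjective.
\end{lemma}

\begin{proof}
By (H2), $E_{D_{\Delta_i}}$ is an extension of $R(\chi_{\Delta_i})$ by $H\otimes R$ over $\Q$. By Lemma~\ref{unip} and (H3), $u_{\Delta_i}$ is therefore a non-zero morphism from $\uu$ to $H_G\otimes\chi_{\Delta_i}$ over $\Q$. The target is simple, since it is already simple as a real Hodge structure.

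These targets are pairwise non-isomorphic. Otherwise, comparing traces of Frobenius, $G$ would equal its own twist by $\chi_{\Delta_i}\chi_{\Delta_j}$ for some $i\neq j$. This character is non-trivial and even, because $\Delta_i$ and $\Delta_j$ have the same sign. But a newform of weight at least $2$ can only have complex multiplication by an imaginary quadratic field \cite{Ri}.

A submotive of a direct sum of pairwise non-isomorphic simple motives is the sum of some of the summands. The image of $\uu$ has a non-zero projection to each summand, so it is the whole sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(1) If $a_\Delta=0$, then $\cc_\Delta$ is constant by Theorem~\ref{thm1}, so $c_\Delta\in\Qb$. Let $I\subset V_{\mathrm{dR}}$ be the $\Qb$-span of the de Rham classes of all morphisms $\Q\to V$ over $\Qb$. Since $V$ is defined over $\Q$, the space $I$ is stable under $\Gal(\Qb/\Q)$. Since $H$ has weight $-1$, we have $I\cap H_{\mathrm{dR}}=0$.

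By \eqref{split} and (H1), the class of $\Omega_{\zeta_\Delta+c_\Delta G}$ lies in $I$. An automorphism $\sigma\in\Gal(\Qb/F_G)$ fixes $\zeta_\Delta$ and $G$. Applying it and subtracting, we find
\[
(c_\Delta^\sigma-c_\Delta)[\Omega_G]\in I\cap H_{\mathrm{dR}}=0.
\]
Hence $c_\Delta\in F_G$.

(2) Let $\Delta_1,\dots,\Delta_n$ be as in Lemma~\ref{surjective}, and put $v:=[\Omega_G]\in F^0H_{G,\C}$. Since $\Omega_G$ is a non-zero holomorphic form of top degree on $W$, we have $\psi(v,\overline v)\neq0$. By Lemma~\ref{surjective} and strictness of the Hodge filtration, there are $X_i\in F^0\uu_\C$ and $X'_i\in\uu_\C$ with
\[
u_{\Delta_j}(X_i)=\delta_{ij}v,\qquad u_{\Delta_j}(X'_i)=\delta_{ij}\overline v.
\]
Put $T_i:=[X_i,X'_i]$.

The first Fourier coefficient of $G$ is $1$. So Lemma~\ref{derivative} shows that the matrix $(\partial_{X_i}\cc_{\Delta_j})$ is diagonal with non-zero diagonal entries, and that $\partial_{T_i}\cc_{\Delta_j}=0$ for all $i,j$. By Lemma~\ref{commutator}, the matrix $(\partial_{T_i}\hh_{\Delta_j})$ is also diagonal with non-zero diagonal entries. Therefore
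\[
\begin{pmatrix}(\partial_{X_i}\cc_{\Delta_j})&(\partial_{X_i}\hh_{\Delta_j})\\[2pt](\partial_{T_i}\cc_{\Delta_j})&(\partial_{T_i}\hh_{\Delta_j})\end{pmatrix}
\]
is block triangular and invertible. By Lemma~\ref{jacobi}, the $2n$ formal periods $\cc_{\Delta_j},\hh_{\Delta_j}$ are algebraically independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Under Conjecture~P, a formal period with algebraic value is constant, and algebraically independent formal periods have algebraically independent values. So (1) follows from Theorem~\ref{thm1}.

By Theorem~\ref{thm2} there are only two cases. If $a_\Delta=0$, then $c_\Delta\in F_G$. If $a_\Delta\neq0$, then $c_\Delta$ and $h_\Delta$ are both transcendental, and in particular $L'(G,\chi_\Delta,k)\neq0$. This proves (2).

Under Conjecture~T, Proposition~\ref{tate} and (H4) show that $L'(G,\chi_\Delta,k)=0$ in the first case. Hence the conditions $a_\Delta=0$, $c_\Delta\in F_G$, and $L'(G,\chi_\Delta,k)=0$ are equivalent. The independence statement in (3) now follows from Theorem~\ref{thm2}~(2).
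\end{proof}

\section{Outlook: Vanishing in the Chow group}\label{sec6}

In \cite[Section~6]{ABS} the criterion is approached through the vanishing of $Z_\Delta$ in the Chow group. Our argument avoids this condition, and it constructs no rational equivalences. By Theorem~\ref{thm3}, Conjecture~P reduces the Chow-theoretic form of the criterion to one implication, namely that $a_\Delta=0$ forces $Z_\Delta$ to be rationally equivalent to zero. This is a case of the Bloch--Beilinson conjecture on the injectivity of the Abel--Jacobi map over number fields. It could replace Conjecture~T in Theorem~\ref{thm3}~(3), since a cycle rationally equivalent to zero has height zero.

For a single $\Delta$, the proof of Theorem~\ref{thm3}~(2) uses Conjecture~P only to know that the two explicit non-constant functions $\cc_\Delta$ and $\hh_\Delta$ do not take, respectively, an algebraic value and the value zero at $\pp$. We are not able to prove this for any $k\geq2$ in the case of $\cc_\Delta$.

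\end{document}
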